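\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\IP}{\mathbf P}
\newcommand{\IC}{\mathbf C}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{subsct}[theorem]{}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}

\begin{document}
\title[Geproci varieties of positive dimension]
{Geproci varieties of positive dimension\\ and codimension at least three
are cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reduced subscheme $Y\subseteq\IP^n_{\IC}$ is called geproci if its
projection from a general point is a complete intersection. A cone over a
finite geproci set is geproci. We prove that there are no other
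nondegenerate examples of positive dimension and codimension at least three.
More generally, if a nondegenerate $Y$ of dimension $m\geq 1$ projects from a
general linear space onto an arithmetically Gorenstein scheme of codimension
at least two, then $Y$ is a union of $m$-planes through a common
$(m-1)$-plane. The proof rests on a study of how the Cayley--Bacharach
relation of a projected set of points depends on the center of projection.
\end{abstract}
\maketitle

\section{Introduction}

We work over $\IC$, except in Example~\ref{ex:charp}. By a variety we mean a
reduced closed subscheme $Y\subseteq\IP^n$, possibly reducible. It is
\emph{nondegenerate} if it spans $\IP^n$. It is \emph{geproci} if its image in
$\IP^{n-1}$ under the projection from a general point is a complete
intersection. A degenerate variety is projectively equivalent to its general
projection, and a variety of pure codimension two projects to a
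hypersurface. So the notion is of interest for nondegenerate varieties of
codimension at least three.

The first case is that of finite subsets of $\IP^3$. F.~Polizzi asked in 2011
whether there are nondegenerate examples, and D.~Panov answered with the
\emph{grids}. These are the sets of $ab$ points in which $a$ skew lines meet
$b$ other skew lines. Examples that are not grids, among them the
configurations attached to the root systems $D_4$ and $F_4$, came out of the
work of Harbourne, Migliore, Nagel and Teitler \cite{HMNT}; see the appendix
to \cite{CM}. A systematic study was made by Chiantini, Farnik, Favacchio,
Harbourne, Migliore, Szemberg and Szpond in \cite{CFF1}. Say that a geproci
variety of codimension three has type $(a,b)$, with $a\leq b$, if its general
projection is cut out by forms of degrees $a$ and $b$. They constructed
nondegenerate sets other than grids for each type with $a\geq 4$, and showed
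that $D_4$ is the only one with $a\leq 3$. See \cite{F} for a recent survey.

Varieties of positive dimension are considered in the last chapter of
\cite{CFF1}, where the problem of constructing examples of codimension at
least three is raised. It is shown there that a cone over a geproci subset of
$\IP^3$ is geproci. As far as we know, it has remained open whether there is
a nondegenerate example that is not a cone, even among curves in $\IP^4$. We
show that there is none, in any dimension or codimension.

\begin{theorem}\label{thm:geproci}
Let $Y\subseteq\IP^n$ be a nondegenerate variety of dimension $m\geq 1$ and
codimension $c\geq 3$. Then $Y$ is geproci if and only if it is a cone, with
vertex an $(m-1)$-plane, over a finite geproci set spanning $\IP^c$.
\end{theorem}

No hypothesis is made on the singularities or on the components of $Y$. The
theorem reduces the classification of geproci varieties to that of finite
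geproci sets, which we do not take up here. It also turns each result on
finite sets into a result in all dimensions. For instance, the theorem of
\cite{CFF1} quoted above gives the following.

\begin{corollary}\label{cor:curves}
The nondegenerate geproci curves in $\IP^4$ are the cones over the
nondegenerate finite geproci sets in $\IP^3$. Those of type $(a,b)$ with
$a\leq 3$ are the cones over grids of that type and the cones over $D_4$.
\end{corollary}

The introduction to \cite{CFF1} proposes to study general projections with
other properties as well, such as being arithmetically Gorenstein. This is
the only property of complete intersections that we use. Our main result,
Theorem~\ref{thm:main}, is stated in that generality, and for centers of
projection of any dimension. Here is another of its consequences.

\begin{corollary}\label{cor:irreducible}
Let $Y\subseteq\IP^n$ be a nondegenerate, irreducible variety of positive
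dimension. If the projection of $Y$ from a general nonempty linear space has
codimension at least two, then it is not arithmetically Gorenstein.
\end{corollary}

The method is as follows. Suppose a finite set $Z$ projects from a general
point $P$ to an arithmetically Gorenstein set. In a certain degree the
projected points satisfy a single linear relation, whose coefficients
$\lambda_z$, for $z\in Z$, are rational functions of $P$. By differentiating
the relation, we show that it can be scaled so that each $\lambda_z$ is
constant in the direction of $z$ and has poles only along hyperplanes
(Proposition~\ref{prop:normal}). By passing to polar parts, one hyperplane at
a time, we then show that $\lambda_z$ is constant in no other direction
(Proposition~\ref{prop:essential}). Thus $\lambda_z$ determines the point $z$.

Now let $Z$ be a hyperplane section of a curve in $\IP^n$, with $n\geq 4$.
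The relation is then given by the residues of a differential on the projected
curve. The singular points of that curve do not move with $P$, so on each
component the differential changes only by a scalar. It follows that each
component contains only one point of $Z$, and hence is a line. A comparison
between the global relation and the local one at a singular point shows that
the lines are concurrent.

Differentiation with respect to a general parameter is a familiar tool in the
study of general hyperplane sections; see Strano \cite{St}, and Huneke and
Ulrich \cite{HU}. As in those works, the characteristic matters:
Example~\ref{ex:charp}, adapted from a construction in \cite{CFF2}, shows that
Theorem~\ref{thm:geproci} fails in every positive characteristic.
Example~\ref{ex:acm} shows that ``Gorenstein'' cannot be replaced by
``Cohen--Macaulay'' in Theorem~\ref{thm:main}.

\section{Projections and relations}

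\begin{subsct}\label{sub:proj} \emph{Projections.}
Let $V$ be a vector space of dimension $n+1$, and $\IP^n=\IP(V)$ the space of
its lines. Given a variety $Y\subseteq\IP^n$ and a linear space $\Lambda$
disjoint from $Y$, we write $Y_\Lambda$ for the image of $Y$, with its reduced
structure, under the projection from $\Lambda$. A variety is
\emph{arithmetically Gorenstein} if its homogeneous coordinate ring is
Gorenstein. This is a constructible condition in families. So it holds for
$Y_P$, for a general point $P$, if and only if it holds for the projection
from the generic point, over the function field of $\IP^n$.

We represent the points of a finite set by fixed nonzero vectors, denoted by
the same letters. For $v\in V$, let $\partial_v$ be the derivative in the
direction $v$. A rational function $\lambda$ on $V$ is \emph{$v$-invariant} if
$\partial_v\lambda=0$, that is, if $\lambda(P+\tau v)=\lambda(P)$ identically.
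A form $f$ on $V$ has \emph{degree at most $j$ along $P$} if $f(x+\tau P)$ has
degree at most $j$ in $\tau$. The forms of degree $0$ along $P$ are those that
come from $V/\IC P$. We call them \emph{cones with vertex $P$}. For fixed $j$
and $s$, the forms of degree $s$ having degree at most $j$ along $P$ are the
fibers of a vector bundle on $V-\{0\}$.
\end{subsct}

\begin{subsct}\label{sub:rel} \emph{Relations.}
Let $\Gamma$ be a finite set of at least two rational points in a projective
space over a field $K\supseteq\IC$, and $A$ its homogeneous coordinate ring. A
\emph{relation of degree $j$} on $\Gamma$ is a vector $(\mu_p)\in K^\Gamma$
such that
\[
\sum_{p\in\Gamma}\mu_pf(p)=0\quad\text{for each form $f$ of degree $j$.}
\]
The space of these relations is dual to the cokernel of $A_j\to K^\Gamma$,
which is $H^1_{\mathfrak m}(A)_j$. By graded local duality, it is the piece of
degree $-j$ of the canonical module $\omega_A$; see \cite{BH}, \S3.6.

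Suppose $\Gamma$ is arithmetically Gorenstein, say $\omega_A\cong A(s)$, and
write $s=s(\Gamma)$. Then the following hold; compare \cite{DGO}.
\begin{enumerate}
\item[(R1)] The relations of degree $s$ are the multiples of a single one,
$(\mu_p)$, and $\mu_p\neq 0$ for each $p\in\Gamma$.
\item[(R2)] The relations of degree $s-1$ are the vectors $(\ell(p)\mu_p)$,
where $\ell$ is a linear form.
\end{enumerate}
Indeed, $(\mu_p)$ is a generator of $\omega_A$. None of its entries is zero,
because every vector of $K^\Gamma$ is a relation of degree $-1$.
\end{subsct}

\section{Moving the center}

In this section $n\geq 2$, and $Z\subseteq\IP(V)$ is a nondegenerate finite
set such that $Z_P$ is arithmetically Gorenstein for general $P$. Put
$s:=s(Z_P)$, for general $P$. Since $Z_P$ consists of at least $n+1$ points of
$\IP^{n-1}$, we have $s\geq 1$. A relation on a subset of $Z$ gives one on
$Z_P$. Hence (R1) implies that
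\begin{equation}\label{eq:proper}
\text{no proper subset of $Z$ has a nonzero relation of degree $s$.}
\end{equation}

\begin{proposition}\label{prop:normal}
There are nonzero rational functions $\lambda_z$ on $V$, for $z\in Z$, with
the following properties.
\begin{enumerate}
\item[(a)] Each $\lambda_z$ is homogeneous of degree $1-s-n$, is
$z$-invariant, and has poles only along hyperplanes.
\item[(b)] For general $P$, we have $\sum_z\lambda_z(P)f(z)=0$ for each cone
$f$ of degree $s$ with vertex $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $V=\IC\times\IC^n$ and $z=(u_z,y_z)$. Projection from $P=(1,t)$ takes
$z$ to $p_z:=y_z-u_zt$. By (R1), over the field $\IC(t_1,\dots,t_n)$, there
are nonzero rational functions $\mu_z$ of $t$ such that
\begin{equation}\label{eq:mu}
\sum_z\mu_z f(p_z)=0
\end{equation}
for each form $f\in\IC[x_1,\dots,x_n]$ of degree $s$. Extend each $\mu_z$ to a
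homogeneous rational function on $V$ of degree $1-s-n$. As
$z=u_zP+(0,p_z)$, Euler's formula gives
\[
(\partial_z\mu_z)(P)=\sum_{k=1}^n p_{z,k}\frac{\partial\mu_z}{\partial t_k}
-(s+n-1)u_z\mu_z .
\]
Let $g$ be a form of degree $s-1$. Put $f=x_kg$ in \eqref{eq:mu},
differentiate with respect to $t_k$, and sum over $k$. Since
$\sum_k\partial(x_kg)/\partial x_k=(s+n-1)g$, the result is
\[
\sum_z(\partial_z\mu_z)(P)\,g(p_z)=0.
\]
So $(\partial_z\mu_z)$ is a relation of degree $s-1$ on $Z_P$. By (R2), there
is a linear form $\eta_P$ on $V$, vanishing at $P$ and depending rationally on
$P$, such that
\begin{equation}\label{eq:eta}
(\partial_z\mu_z)(P)=\eta_P(z)\,\mu_z(P)\quad\text{for each $z\in Z$.}
\end{equation}
We view $\eta$ as a rational $1$-form on $V$ whose coefficients are
homogeneous of degree $-1$. Then \eqref{eq:eta} holds on $V$.

We claim that $\eta$ is the logarithmic differential of a rational function.
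Let $h$ be an irreducible form on $V$, and $\Sigma\subseteq V$ its zero set.
Let $o_z$ be the order of $\mu_z$ along $\Sigma$. By \eqref{eq:eta},
\begin{equation}\label{eq:regular}
\eta(z)-o_z\,\partial_zh/h\quad\text{has no pole along $\Sigma$, for each
$z\in Z$.}
\end{equation}
Let $o$ be the minimum of the $o_z$, let $Z_0\subseteq Z$ be the set where it
is attained, and let $U_0\subseteq V$ be the span of $Z_0$. Multiply
\eqref{eq:mu} by $h^{-o}$ and let $P$ tend to a general point of $\Sigma$. We
obtain nonzero numbers $c_z$, for $z\in Z_0$, such that $\sum c_zf(z)=0$ for
each cone $f$ of degree $s$ with vertex $P$. There are two cases.

Suppose first that $U_0=V$, and put $e_h:=o$. By \eqref{eq:regular}, applied
to the points of $Z_0$, the form $\eta-e_h\,dh/h$ has no pole along $\Sigma$.

Suppose now that $U_0\neq V$, so that $Z_0\neq Z$. If the general point $P$ of
$\Sigma$ were not in $U_0$, each form on $U_0$ would extend to a cone with
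vertex $P$. Then $(c_z)$ would be a relation of degree $s$ on $Z_0$,
contradicting \eqref{eq:proper}. So $\Sigma=U_0$, and $h$ is linear. Pick
$x\in Z$ outside $U_0$, and put $e_h:=o_x$. As $\partial_zh=0$ for $z\in Z_0$,
it follows from \eqref{eq:regular} that the values of $\eta-e_h\,dh/h$ on the
vectors of $Z_0\cup\{x\}$ have no pole along $\Sigma$. These vectors span $V$.
So, again, $\eta-e_h\,dh/h$ has no pole along $\Sigma$.

For all but finitely many $\Sigma$, every $o_z$ is zero, and then $e_h=0$. Put
$Q:=\prod h^{e_h}$, with one factor for each $\Sigma$. The coefficients of
$\eta-dQ/Q$ are homogeneous of degree $-1$ and have no poles, so they vanish.
The claim is proved. Since $\eta_P(P)=0$, Euler's formula shows that $Q$ has
degree $0$.

Put $\lambda_z:=\mu_z/Q$. Then (b) holds, and $\lambda_z$ has degree $1-s-n$.
It is $z$-invariant by \eqref{eq:eta}. If $h$ is not linear, we are in the
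first case above, and the order of $\lambda_z$ along $\Sigma$ is
$o_z-o\geq 0$.
\end{proof}

\begin{subsct}\label{sub:systems} \emph{Systems.}
Let $U\subseteq V$ be a subspace of dimension $r+1$, and $i$ a positive
integer. A \emph{system of index $i$ on $U$} is a family of rational functions
$\lambda_x$ on $U$, for $x\in Z\cap U$, such that:
\begin{enumerate}
\item[(S1)] Each $\lambda_x$ is homogeneous of degree $i-s-r$ (possibly zero),
is $x$-invariant, and has poles only along hyperplanes.
\item[(S2)] For general $P\in U$, we have $\sum_x\lambda_x(P)f(x)=0$ for each
form $f$ of degree $s$ on $U$ that has degree at most $i-1$ along $P$.
\end{enumerate}
By continuity, (S2) then holds at each $P\neq 0$ where all the $\lambda_x$ are
regular. Proposition~\ref{prop:normal} gives a system of index $1$ on $V$.

A nonzero system on a subspace $U\neq V$ has index $i\leq s$. Otherwise every
form of degree $s$ would be allowed in (S2), and $Z\cap U$ would have a
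nonzero relation of degree $s$, against \eqref{eq:proper}.
\end{subsct}

\begin{lemma}\label{lem:descent}
Let $(\lambda_x)$ be a system of index $i$ on $U$, with $\dim U\geq 3$. Let
$H\subseteq U$ be a hyperplane, $e\in U-H$, and $k$ a positive integer. For
$x\in Z\cap H$ and general $P\in H$, let $\lambda'_x(P)$ be the coefficient of
$\epsilon^{-k}$ in the Laurent expansion of $\lambda_x(P+\epsilon e)$. Then
$(\lambda'_x)$ is a system of index $i+k-1$ on $H$.
\end{lemma}

\begin{proof}
Let $r+1=\dim U$. The function $\lambda'_x$ is homogeneous of degree
\[
i-s-r+k=(i+k-1)-s-(r-1).
\]
It is invariant under each vector of $H$ under which $\lambda_x$ is. Its
denominator is a product of linear forms, because that of $\lambda_x$ is. So
(S1) holds.

Let $P\in H$ be general. Choose coordinates $(u,y,h)$ on $U$, where $y$ stands
for $r-1$ variables, such that $H$ is given by $h=0$, and $P=(1,0,0)$ and
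$e=(0,0,1)$. A form $f$ of degree $s$ on $H$, of degree at most $i+k-2$ along
$P$, can be written as $f=\sum_{j\leq i+k-2}u^jf_j(y)$. For $\epsilon\neq 0$
put
\[
f_\epsilon:=\sum_{j<i}u^jf_j(y)
+\sum_{i\leq j\leq i+k-2}u^{i-1}(u-h/\epsilon)^{j-i+1}f_j(y).
\]
This form restricts to $f$ on $H$, and its coefficients have poles of order at
most $k-1$ at $\epsilon=0$. It has degree at most $i-1$ along $P+\epsilon e$,
because $y$ and $u-h/\epsilon$ vanish at that point. Hence, for small
$\epsilon\neq 0$,
\begin{equation}\label{eq:split}
\sum_{x\in Z\cap H}\lambda_x(P+\epsilon e)f(x)
=-\sum_{x\in Z\cap(U-H)}\lambda_x(P+\epsilon e)f_\epsilon(x).
\end{equation}
As $\lambda_x$ is $x$-invariant, each of its polar hyperplanes contains $x$.
So, if $x\notin H$, then $\lambda_x$ is regular at $P$. The right side of
\eqref{eq:split} thus has a pole of order at most $k-1$ at $\epsilon=0$.
Taking the coefficient of $\epsilon^{-k}$, we get
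$\sum\lambda'_x(P)f(x)=0$, which is (S2).
\end{proof}

\begin{proposition}\label{prop:essential}
Let $(\lambda_z)$ be as in Proposition~\ref{prop:normal}. If $\lambda_z$ is
$v$-invariant, then $v\in\IC z$. In particular, $\lambda_z/\lambda_{z'}$ is
not constant if $z$ and $z'$ are distinct points of $Z$.
\end{proposition}

\begin{proof}
Suppose $\lambda_z$ is invariant under a two-dimensional subspace $T$
containing $z$. Consider the subspaces $U\supseteq T$ carrying a system
$(\kappa_x)$, of some index $i\leq s$, such that $\kappa_z$ is nonzero and
$T$-invariant. The space $V$ is one of them. Choose one of least dimension,
say $r+1$.

The degree $i-s-r$ of $\kappa_z$ is negative. So $\kappa_z$ has a pole, of
order $k\geq 1$ say, along a hyperplane $H\subseteq U$. Since $\kappa_z$ is
$T$-invariant, $T\subseteq H$. In particular, $\dim U\geq 3$.
Lemma~\ref{lem:descent} now gives a system $(\kappa'_x)$ on $H$ such that
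$\kappa'_z$ is nonzero and $T$-invariant. Its index is at most $s$ by
\ref{sub:systems}, because $H\neq V$. This contradicts the choice of $U$.

For the last statement, if $\lambda_z/\lambda_{z'}$ were constant, then
$\lambda_z$ would be $z'$-invariant.
\end{proof}

\section{Curves}

\begin{subsct}\label{sub:dual} \emph{Regular differentials.}
Let $X$ be a reduced curve and $\nu\colon\wt X\to X$ its normalization. By
Rosenlicht's description, the stalk of the dualizing sheaf $\omega_X$ at
$o\in X$ consists of the germs of meromorphic $1$-forms $\theta$ along
$\nu^{-1}(o)$ such that
\begin{equation}\label{eq:ros}
\sum_{q\in\nu^{-1}(o)}\Res_q(f\theta)=0\quad\text{for each
$f\in\Ocal_{X,o}$;}
\end{equation}
see \cite{Co}, \S5.2.

Suppose that, near $o$, the curve $X$ is the affine cone over a set $\Gamma$
of at least two points, with branches $\tau\mapsto\tau p$ for $p\in\Gamma$. By
\eqref{eq:ros}, the form $(\mu_p\tau^{-j-1}d\tau)_{p\in\Gamma}$ lies in
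$\omega_{X,o}$ if and only if $(\mu_p)$ is a relation of degree $j$. The curve
is Gorenstein at $o$ if and only if $\Gamma$ is arithmetically Gorenstein. In
that case $\omega_{X,o}$ is generated by the above form, with $j=s(\Gamma)$
and $(\mu_p)$ as in (R1). A unit of $\Ocal_{X,o}$ has the same value at $o$ on
all branches. So \emph{each} generator of $\omega_{X,o}$ has a pole of order
$s(\Gamma)+1$ on every branch, and its leading coefficients form a relation of
degree $s(\Gamma)$ on $\Gamma$.

Finally, suppose $X$ is projective and arithmetically Gorenstein, with
coordinate ring $A$ and $\omega_A\cong A(a)$. Then $X$ is connected,
$\omega_X\cong\Ocal_X(a)$, and each reduced hyperplane section $\Gamma$ of $X$
is arithmetically Gorenstein with $s(\Gamma)=a+1$; see \cite{BH}, \S3.6.
\end{subsct}

In the rest of this section, $n\geq 4$ and $C\subseteq\IP^n$ is a
nondegenerate reduced curve such that $C_P$ is arithmetically Gorenstein for
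general $P$. Let $a$ be the integer attached to $C_P$ in \ref{sub:dual}. Let
$C_1,\dots,C_N$ be the components of $C$, and $\wt C_1,\dots,\wt C_N$ their
normalizations, with disjoint union $\wt C$.

The secant variety of $C$ has dimension at most $3$, so it does not contain a
general point $P$. Thus $C\to C_P$ is bijective, and is an isomorphism over
the image of the smooth locus of $C$. The normalization of $C_P$ is therefore
$\wt C$, and $\Ocal_{C_P}(1)$ pulls back to $\Ocal_C(1)$.

\begin{lemma}\label{lem:psi}
There are nonzero rational sections $\theta_i$ of $\omega_{\wt C_i}(-a)$ and
nonzero rational functions $\psi_i$ on $\IP^n$ such that, for general $P$, the
sheaf $\omega_{C_P}(-a)$ is generated by
\[
\theta_P:=(\psi_1(P)\theta_1,\dots,\psi_N(P)\theta_N).
\]
\end{lemma}

\begin{proof}
Let $K$ be the function field of $\IP^n$, and take for $P$ the generic point.
A generator $\theta$ of $\omega_{C_P}(-a)$ is a rational section of
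$\omega_{\wt C}(-a)$ on $\wt C\otimes K$. It has no zeros or poles over the
smooth locus of $C$. So its divisor $D$ is supported on the finitely many
points of $\wt C(\IC)$ lying over singular points of $C$, and is thus defined
over $\IC$. The invertible sheaf $\omega_{\wt C}(-a)(-D)$ becomes trivial over
$K$, hence is trivial. Let $(\theta_i)$ be a rational section of
$\omega_{\wt C}(-a)$, defined over $\IC$, with divisor $D$. On
$\wt C_i\otimes K$, the quotient $\theta/\theta_i$ has no zeros or poles, so
it is an element $\psi_i\in K^*$. Now specialize $P$ to a general point.
\end{proof}

\begin{theorem}\label{thm:curves}
Let $n\geq 4$, and let $C\subseteq\IP^n$ be a nondegenerate reduced curve. If
$C_P$ is arithmetically Gorenstein for general $P$, then $C$ is a union of
lines through a point.
\end{theorem}

\begin{proof}
Let $W\subseteq V$ be a general hyperplane, given by a linear form $h$, and
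put $Z:=C\cap\IP(W)$. The intersection is transversal, and takes place at
smooth points of $C$. The curve $C$ is connected, being homeomorphic to $C_P$.
So $H^1(\mathcal I_C)=0$, and each linear form on $W$ vanishing on $Z$ lifts
to one vanishing on $C$. Thus $Z$ spans $W$.

Let $P$ be a general point of $W$. The variety of pairs consisting of a point
and a hyperplane through it is irreducible. So $P$ is general in $V$, and $W$
is general among the hyperplanes through $P$. Therefore $Z_P$ is a reduced
hyperplane section of $C_P$. By \ref{sub:dual}, it is arithmetically
Gorenstein, with $s:=s(Z_P)=a+1$. Let $(\lambda_z)_{z\in Z}$ be the functions
on $W$ given by Proposition~\ref{prop:normal}. As $\IP(W)$ has dimension
$n-1$, they have degree $2-s-n$. For $z\in Z\cap C_i$, let $\psi_z$ be the
restriction to $W$ of the function $\psi_i$ of Lemma~\ref{lem:psi}.

We show first that each $C_i$ is a line. Let $f$ be a cone of degree $s$ with
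vertex $P$. Then $f\theta_P/h$ is a rational $1$-form on $\wt C$. Since $h$
vanishes at $P$, the function $f/h^s$ is regular on $C_P$ at the image of each
singular point of $C$. By \eqref{eq:ros}, the residues of $f\theta_P/h$ over
such a point add up to zero. The remaining poles are at most simple, and lie
in $Z$. The residue at $z\in Z$ is $c_z\psi_z(P)f(z)$, where $c_z$ is a
nonzero number independent of $P$ and $f$. The residue theorem gives
\[
\sum_{z\in Z}c_z\psi_z(P)f(z)=0.
\]
By (R1), there is a nonzero rational function $Q$ on $W$ such that
\begin{equation}\label{eq:global}
\lambda_z=c_z\psi_zQ\quad\text{for each $z\in Z$.}
\end{equation}
It follows from Proposition~\ref{prop:essential} that
\begin{equation}\label{eq:nonconstant}
\text{$\psi_z/\psi_{z'}$ is not constant if $z$ and $z'$ are distinct points
of $Z$.}
\end{equation}
In particular, no two points of $Z$ lie on the same component of $C$. So each
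$C_i$ has degree $1$.

Since $C$ is connected and is not a line, there is a point $o$ on at least two
components. Represent it by the vector with $h(o)=1$. Let $Z'\subseteq Z$ be
the set of points on the components through $o$. We must show that $Z'=Z$.

In the affine chart $h=1$, these components are the lines
$\tau\mapsto o+\tau z$, for $z\in Z'$. So, near the image of $o$, the curve
$C_P$ is the affine cone over $Z'_P$. By \ref{sub:dual}, the set $Z'_P$ is
arithmetically Gorenstein. Put $s':=s(Z'_P)$. The form $h^a\theta_P$ generates
$\omega_{C_P}$ at the image of $o$. On the branch given by $z\in Z'$ it reads
\[
\psi_z(P)\,(c'_z\tau^{-s'-1}+\text{higher powers of $\tau$})\,d\tau,
\]
where $c'_z$ is a nonzero number independent of $P$. By \ref{sub:dual} again,
\begin{equation}\label{eq:local}
(c'_z\psi_z(P))_{z\in Z'}\quad\text{spans the relations of degree $s'$ on
$Z'_P$.}
\end{equation}

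Suppose $Z'$ does not span $W$. Then the projection from $P$ is injective on
the span of $Z'$, so $Z'_P$ has the same relations as $Z'$. These do not
depend on $P$. By \eqref{eq:local}, the quotient $\psi_z/\psi_{z'}$ is then
constant for $z,z'\in Z'$, which contradicts \eqref{eq:nonconstant}.

So $Z'$ spans $W$, and Proposition~\ref{prop:normal} applies to it. It gives
functions $(\lambda'_z)_{z\in Z'}$ on $W$, of degree $2-s'-n$. By
\eqref{eq:local}, there is a nonzero rational function $Q'$ such that
$\lambda'_z=c'_z\psi_zQ'$ for each $z\in Z'$. Comparing with
\eqref{eq:global}, we get
\[
\frac{Q}{Q'}=\frac{c'_z}{c_z}\cdot\frac{\lambda_z}{\lambda'_z}
\quad\text{for each $z\in Z'$.}
\]
The right side is $z$-invariant and homogeneous of degree $s'-s$. As $Z'$
spans $W$, the function $Q/Q'$ is constant, and hence $s'=s$. But then
\eqref{eq:local}, extended by zero, is a nonzero relation of degree $s$ on
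$Z_P$. By (R1) it has no zero entry. So $Z'=Z$.
\end{proof}

\section{The main theorem}

\begin{theorem}\label{thm:main}
Let $Y\subseteq\IP^n$ be a nondegenerate variety of dimension $m\geq 1$. Let
$\ell$ be an integer such that $0\leq\ell\leq n-m-3$. Suppose $Y_\Lambda$ is
arithmetically Gorenstein for a general linear space $\Lambda\subseteq\IP^n$
of dimension $\ell$. Then $Y$ is a union of $m$-planes containing a common
$(m-1)$-plane.
\end{theorem}

\begin{proof}
We check first that $Y$ has pure dimension $m$. On each component pick a point
$y$ that lies on no other. The join of $y$ and $Y$ has dimension at most
$m+1$, so a general $\Lambda$ misses it. Thus $y$ is the only point in its
fiber under the finite map $Y\to Y_\Lambda$. It follows that the components of
$Y$ map onto components of $Y_\Lambda$. The latter all have dimension $m$,
because $Y_\Lambda$ is arithmetically Cohen--Macaulay.

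Let $(M,\Lambda)$ be a general pair of linear spaces with
$\Lambda\subseteq M$, where $M$ has codimension $m-1$. Put $C:=Y\cap M$. By
Bertini's theorems \cite{J}, the scheme $C$ is a reduced curve, and each
component of $Y$ meets $M$ in a single component of $C$, of the same degree.
Likewise, the section of $Y_\Lambda$ by the image of $M$ is reduced, and so is
equal to $C_\Lambda$. Hence $C_\Lambda$ is arithmetically Gorenstein, and in
particular connected.

As $\dim M\geq\ell+4$, the space $\Lambda$ misses the secant variety of $C$.
So $C\to C_\Lambda$ is bijective, and $C$ is connected. Write $M$ as an
intersection of $m-1$ general hyperplanes. The successive sections of $Y$,
starting with $Y$ itself, are reduced. They are also connected, since each of
their components meets $C$. As in the proof of Theorem~\ref{thm:curves}, each
section then spans the linear space that cuts it out. Thus $C$ spans $M$.

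We claim that $C$ is a union of lines through a point. If $\ell=0$, this is
Theorem~\ref{thm:curves}. If $\ell>0$, let $\Lambda'\subseteq M$ be a general
linear space of dimension $\ell-1$, and put $C':=C_{\Lambda'}$. Then $C'$
spans a projective space of dimension at least $4$. Its projection from a
general point is the projection of $C$ from a general $\ell$-plane in $M$, so
it is arithmetically Gorenstein. By Theorem~\ref{thm:curves}, the curve $C'$
is a union of lines through a point. Now, $C\to C'$ is bijective. So it is
birational on each component, and preserves its degree. Also, the point of
$C$ over the vertex of $C'$ lies on every component. The claim follows.

Therefore each component of $Y$ has degree $1$, and is an $m$-plane. The
intersection of these $m$-planes meets a general linear space $M$ of
codimension $m-1$. So it has dimension at least $m-1$.
\end{proof}

\begin{proof} (Theorem~\ref{thm:geproci})
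Suppose $Y$ is a cone with vertex an $(m-1)$-plane $\IP(T)$ over a finite set
$Z\subseteq\IP(V/T)=\IP^c$. Then $Z$ spans $\IP^c$, because $Y$ spans $\IP^n$.
A general point $P\in\IP^n$ maps to a general point $P'\in\IP^c$, and $Y_P$ is
a cone over $Z_{P'}$. So the homogeneous ideal of $Y_P$ is generated by that
of $Z_{P'}$, in a polynomial ring with $m$ more variables. Thus $Y$ is geproci
if and only if $Z$ is.

It remains to see that a geproci $Y$ is such a cone. A complete intersection
is arithmetically Gorenstein, so this is the case $\ell=0$ of
Theorem~\ref{thm:main}.
\end{proof}

\begin{proof} (Corollary~\ref{cor:curves})
The first statement is Theorem~\ref{thm:geproci} for $m=1$ and $c=3$. By its
proof, the cone has the same type as the finite set. By the classification in
\cite{CFF1}, stated also in \cite{F}, Thm.~2.8, a nondegenerate geproci set in
$\IP^3$ of type $(a,b)$ with $a\leq 3$ is a grid or is projectively equivalent
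to $D_4$.
\end{proof}

\begin{proof} (Corollary~\ref{cor:irreducible})
If the center has dimension $\ell$ and the projection has codimension at least
two, then $\ell\leq n-\dim Y-3$. Were the projection arithmetically
Gorenstein, $Y$ would be a proper linear subspace of $\IP^n$ by
Theorem~\ref{thm:main}, and hence degenerate.
\end{proof}

\begin{example}\label{ex:acm}
A curve that is not a cone may have an arithmetically Cohen--Macaulay general
projection of codimension two. Let $L_1,\dots,L_4$ be lines through a point
$o$ that span $\IP^4$. Let $L_5$ be a line in the plane of $L_1$ and $L_2$
that misses $o$. The union $C$ of the five lines is not a cone.

Project $C$ to $\IP^3$ from a general point $P$, and keep the names of the
lines. Let $x$ and $y$ be equations of the planes $\langle L_1,L_2\rangle$ and
$\langle L_3,L_4\rangle$. Let $q$ be an equation of the union of
$\langle L_1,L_3\rangle$ and $\langle L_2,L_4\rangle$, and let $L_5$ be given
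by $x=w=0$. The maximal minors of
\[
\left[\begin{matrix}q&y&0\\0&w&x\end{matrix}\right]
\]
vanish exactly on the five lines. By the Hilbert--Burch theorem, they define
an arithmetically Cohen--Macaulay curve of degree $5$. This curve is thus
reduced, and is $C_P$.
\end{example}

\begin{example}\label{ex:charp}
Theorem~\ref{thm:geproci} is false over an algebraically closed field of
characteristic $p>0$. The following is a variant, with one more variable, of
the Artin--Schreier lifting of \cite{CFF2}, \S4. Let $q\geq 3$ be a power of
$p$. In $\IP^5$, with coordinates $t,w,x_1,\dots,x_4$, let $C_i$ be the
integral plane curve of degree $q$ given by
\[
t^q=wx_i^{q-1}\quad\text{and}\quad x_j=0\ \text{ for $j\neq i$.}
\]
The union $C$ of $C_1,\dots,C_4$ is nondegenerate, and contains no line.

Project $C$ from a general point $(\alpha:\beta:u_1:u_2:u_3:1)$ to the
hyperplane $x_4=0$. Let $v_1,v_2,v_3$ be the standard basis of the space with
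coordinates $x_1,x_2,x_3$, and put $v_4:=-(u_1,u_2,u_3)$. The image of $C_i$
lies in the plane of the points $(t:w:\tau v_i)$. As raising to the power $q$
is additive, its equation there is
\[
t^q=w\tau^{q-1}+b_i\tau^q,
\]
where $b_1=b_2=b_3=0$ and $b_4=\beta-\alpha^q$. The points $v_1,\dots,v_4$ of
$\IP^2$ are the complete intersection of two conics, and impose independent
conditions in each degree at least $2$. So the four planes are the complete
intersection of two quadrics. Also, there are forms $F$ and $G$ in
$x_1,x_2,x_3$, of degrees $q-1$ and $q$, with $F(v_i)=1$ and $G(v_i)=b_i$ for
each $i$. The hypersurface $t^q=wF+G$ cuts on the four planes precisely the
projection of $C$. Hence $C$ is geproci.
\end{example}

\begin{thebibliography}{HMNT}

\bibitem[BH]{BH} W. Bruns and J. Herzog,
\emph{Cohen--Macaulay rings}, revised edition,
Cambridge University Press, Cambridge, 1998.

\bibitem[CFF1]{CFF1} L. Chiantini, \L. Farnik, G. Favacchio, B. Harbourne,
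J. Migliore, T. Szemberg and J. Szpond,
\emph{Configurations of points in projective space and their projections},
arXiv:2209.04820.

\bibitem[CFF2]{CFF2} L. Chiantini, \L. Farnik, G. Favacchio, B. Harbourne,
J. Migliore, T. Szemberg and J. Szpond,
\emph{Interpolation on concurrent lines and the geproci property in positive
characteristic}, arXiv:2609.03024.

\bibitem[CM]{CM} L. Chiantini and J. Migliore,
\emph{Sets of points which project to complete intersections, and unexpected
cones}, Trans. Amer. Math. Soc. \textbf{374} (2021), 2581--2607.

\bibitem[Co]{Co} B. Conrad,
\emph{Grothendieck duality and base change},
Lecture Notes in Math. 1750, Springer, Berlin, 2000.

\bibitem[DGO]{DGO} E. D. Davis, A. V. Geramita and F. Orecchia,
\emph{Gorenstein algebras and the Cayley--Bacharach theorem},
Proc. Amer. Math. Soc. \textbf{93} (1985), 593--597.

\bibitem[F]{F} G. Favacchio,
\emph{When is the general projection of a finite set of points a complete
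intersection?}, arXiv:2612.14960.

\bibitem[HMNT]{HMNT} B. Harbourne, J. Migliore, U. Nagel and Z. Teitler,
\emph{Unexpected hypersurfaces and where to find them},
Michigan Math. J. \textbf{70} (2021), 301--339.

\bibitem[HU]{HU} C. Huneke and B. Ulrich,
\emph{General hyperplane sections of algebraic varieties},
J. Algebraic Geom. \textbf{2} (1993), 487--505.

\bibitem[J]{J} J.-P. Jouanolou,
\emph{Th\'eor\`emes de Bertini et applications},
Progress in Math. 42, Birkh\"auser, Boston, 1983.

\bibitem[St]{St} R. Strano,
\emph{A characterization of complete intersection curves in $\IP^3$},
Proc. Amer. Math. Soc. \textbf{104} (1988), 711--715.

\end{thebibliography}

\end{document}
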